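\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ca}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\na}{\mathsf a}
\newcommand{\nb}{\mathsf b}
\newcommand{\nc}{\mathsf c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
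\numberwithin{equation}{section}

\title{Whittaker polynomials at a root of unity and adjoint conformal embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simple Lie algebra $\g$ at dual Coxeter level embeds conformally in $\mathfrak{so}(\g)$ at level $1$. For every $\g$ we determine the simple objects, the quantum dimensions and all fusion rules of the associated category of modules. Up to powers of $2$, the simple objects are $q$-Whittaker polynomials specialised at $-1$, and the noncommutative part of the fusion ring is an even Clifford algebra. For $\mathfrak{sl}_N$ the fusion rules are governed by Gromov--Witten invariants of a Lagrangian Grassmannian. We also prove the conjecture of Edie-Michell and Wenzl that the interpolation category $\E_q$ is semisimple when $q$ is not a root of unity, and show that the only other semisimple values are $q=\pm\sqrt{-1}$.
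\end{abstract}

\maketitle

\section{Introduction}

A conformal embedding determines an \'etale algebra $A$ in a modular category $\Ca$, and hence a fusion category $\Ca_A$ of $A$-modules with a free module functor $F:\Ca\to\Ca_A$ \cite{KO,HKL}. We study the adjoint embeddings
\[\mathcal V(\g,h^\vee)\subset\mathcal V(\mathfrak{so}(\g),1),\]
where $h^\vee$ is the dual Coxeter number. Here the vector representation of $\mathfrak{so}(\g)$ gives an invertible object $g\in\Ca_A$ of order two.

For $\g=\mathfrak{sl}_N$, Edie-Michell and Snyder \cite{EMS} presented $\Ca_A$ by generators and relations, and constructed a family $\E_q$ interpolating in $N$. Edie-Michell and Wenzl \cite[Theorem 1.2]{EMW} then used Hecke--Clifford algebras to find the simple objects, their dimensions, and the rule for tensoring with the defining object. The case $N=4$ goes back to Xu \cite{Xu}. Bergquist \cite{Be} has recently given presentations in types $B$, $C$, $D$ (without the spinor representations) and described the simple objects in a stable range, leaving the description at general rank open. The number of simple objects, and the isomorphism type of the complexified fusion ring, can be read off from the branching rules of the embedding \cite{BEK}. In physics $\Ca_A$ describes the topological lines and vacua of two-dimensional adjoint QCD, and its fusion rules have been computed in small rank \cite{KORS}. A lattice rule proposed in \cite{DGPS} labels these vacua by the weights with all Dynkin labels $0$ or $1$.

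We determine the whole fusion ring, for all $\g$ at once. The main observation is that the Hom pairing on $\Ca_A$ is a specialisation of the scalar product for which the $q$-Whittaker polynomials are orthogonal. Integrality arguments then identify the simple objects. Our proofs need semisimple $\g$, with each simple ideal at its own dual Coxeter level, so we state the results in that generality.

\begin{defn}
Let $I$ be the set of nodes of the Dynkin diagram, let $r=|I|$, and define $i^*$ by $\om_{i^*}=-w_0\om_i$. For $S\subseteq I$ put $\om_S=\sum_{i\in S}\om_i$. We call $S$ even or odd according to the parity of $|S|$.

Let $R$ be the character ring of $\g$, and let $P_\la(z)\in R[z]$ be the $q$-Whittaker polynomials of Subsection~\ref{sub:P}. We call their parameter $z$, keeping $q$ for $\E_q$. Let $n_{ST}^U$ be the coefficient of $P_{\om_U}(-1)$ in $P_{\om_S}(-1)P_{\om_T}(-1)$, and put
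\[m_{ST}^U=2^{\lfloor |U|/2\rfloor-\lfloor |S|/2\rfloor-\lfloor |T|/2\rfloor}\,n_{ST}^U .\]

Let $\Cl$ be the Clifford algebra over $\Z$ with generators $\ga_i$, $i\in I$, and relations $\ga_i\ga_j+\ga_j\ga_i=2\delta_{i^*j}$ and $\ga_i^2=\delta_{i^*i}$. Order $I$, and let $\ga_S$ be the antisymmetrised product of the $\ga_i$ with $i\in S$. If $S$ and $T$ are both even, let $\varepsilon_{ST}^U$ be the coefficient of $\ga_U$ in $\ga_S\ga_T$. Otherwise put $\varepsilon_{ST}^U=0$.
\end{defn}

Let $\phi:R[z]\to K_0(\Ca_A)$ be the ring homomorphism which is induced by $F$ on $R$ and sends $z$ to $-g$. Write $\ii=\sqrt{-1}$, and let $t_0$ be the point of the maximal torus at which characters give quantum dimensions in $\Ca$. For simple $\g$ it is $\exp(\pi\ii\rho/h^\vee)$, with long roots of squared length $2$.

\begin{thm}\label{thm:simples}
There are simple objects $X_S\in\Ca_A$ for $S\subseteq I$, with $X_\emptyset=\one$, such that
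\[\{X_S: S\text{ odd}\}\ \cup\ \{X_S,\ g\otimes X_S: S\text{ even}\}\]
is a complete list of pairwise non-isomorphic simple objects, and $g\otimes X_S\cong X_S$ for $S$ odd. They satisfy
\begin{equation}\label{eq:main}
\phi(P_{\om_S})=(1+g)^{\lfloor |S|/2\rfloor}X_S,\qquad \phi(P_\la)=0\ \text{ for all other }\la .
\end{equation}
The quantum dimension of $X_S$ is the value of $2^{-\lfloor |S|/2\rfloor}P_{\om_S}(-1)$ at $t_0$.
\end{thm}

Expanding an irreducible character in the $P_\la$ and applying \eqref{eq:main} decomposes every free module. For even $S\ne\emptyset$ the theorem does not distinguish $X_S$ from $g\otimes X_S$. Since $g$ is central, the next result gives the product of any two simple objects.

\begin{thm}\label{thm:fusion}
The objects $X_S$ can be chosen so that for all $S,T\subseteq I$
\[X_S\otimes X_T\ \cong\ \bigoplus_{U\text{ odd}}m_{ST}^U\,X_U\ \oplus\ \bigoplus_{U\text{ even}}\left(\frac{m_{ST}^U+\varepsilon_{ST}^U}{2}\,X_U\ \oplus\ \frac{m_{ST}^U-\varepsilon_{ST}^U}{2}\,g\otimes X_U\right).\]
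In particular the fusion ring is commutative if and only if $r\le 2$.
\end{thm}

For example, for $\mathfrak{sl}_4$ we have $\ga_{12}\ga_{23}=1+\ga_{13}$ and $\ga_{23}\ga_{12}=1-\ga_{13}$, and
\[X_{12}\otimes X_{23}\cong\one\oplus X_{13},\qquad X_{23}\otimes X_{12}\cong\one\oplus(g\otimes X_{13}).\]
For $\mathfrak{sl}_N$ in general, the $n_{ST}^U$ are Gromov--Witten invariants of the Lagrangian Grassmannian multiplied by powers of $2$ (Corollary~\ref{cor:LG}). This parallels the relation between Verlinde rings and ordinary Grassmannians \cite{Wi}.

Edie-Michell and Wenzl also describe $\E_q$ for generic $q$, and conjecture that their description holds whenever $q$ is not a root of unity \cite[Theorem 1.3 and Remark 1.4]{EMW}. We prove this and find the exact range, which contains two more points.

\begin{thm}\label{thm:Eq}
Let $q\in\C\setminus\{0,\pm1\}$. The Cauchy completion of $\E_q$ is semisimple if and only if $q$ is not a root of unity or $q=\pm\ii$. In these cases its simple objects, their dimensions, and the rules for tensoring with the generators are those for generic $q$.
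\end{thm}

\begin{remark}
In type $A$ the dimensions factor as products of sines \cite{EMW}. We have not proved such a factorisation in other types. For simply laced $\g$ with adjacency matrix $M$, put $U_0=1$, $U_1=M$ and $U_{s+1}=MU_s-U_{s-1}$. We conjecture that
\[\dim(X_S)^2=2^{|S|\bmod 2}\prod_{i\in S,\,j\notin S}\ \prod_{s=2}^{h^\vee-1}\left(\frac{\sin((s+1)\pi/2h^\vee)}{\sin((s-1)\pi/2h^\vee)}\right)^{(U_{s-1})_{ij}}.\]
This agrees with \cite{EMW} in type $A$, and numerically with Theorem~\ref{thm:simples} for $D_4$ and for two subsets in $E_6$. It is not used below.
\end{remark}

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:simples} computes the Hom pairing and proves Theorem~\ref{thm:simples}. Section~\ref{sec:fusion} identifies the Clifford algebra, first up to signs and then exactly, and specialises the result to type $A$. Section~\ref{sec:Eq} proves Theorem~\ref{thm:Eq} and is independent of the others.

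\section{Preliminaries}\label{sec:prelim}

We refer to \cite{EGNO} for tensor categories, and often omit the symbol $\otimes$.

\subsection{The category $\Ca$}
We use the form on weights induced by the Killing form, and put $\Delta_\nu=\frac12(\nu,\nu+2\rho)$. The ring $R$ has the basis of irreducible characters $\chi_\nu$, the duality $f\mapsto\bar f$, and the Adams operation $\psi(e^\mu)=e^{2\mu}$. Let $\widehat W_k$ be the group generated by the reflections in the hyperplanes $(x,\alpha)\in k\Z$, for $\alpha$ a root.

The category $\Ca$ of integrable modules at level $h^\vee$ is equivalent to a semisimplified quantum group category \cite{BK,Fi}. Its simple objects $V_\la$ are indexed by the dominant $\la$ with $(\la+\rho,\alpha)<1$ for all roots $\alpha$. Since $(\rho,\alpha)<\frac12$, this includes every dominant $\la\le\om_S$. The twist of $V_\la$ is $e^{2\pi\ii\Delta_\la}$. Its dimension is $\chi_\la(t_0)$, where $e^\mu(t_0)=e^{2\pi\ii(\mu,\rho)}$.

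There is a surjective ring homomorphism $\pi:R\to K_0(\Ca)$. It sends $\chi_\nu$ to $\sgn(w)V_\la$ if $\nu+\rho=w(\la+\rho)$ with $w\in\widehat W_1$, and to $0$ if $\nu+\rho$ lies on a wall. Thus $\phi=F\circ\pi$ on $R$. Put
\[D(z)=\prod_{n\ge1}\det\nolimits_\g(1-z^n\mathrm{Ad})\in R[[z]],\]
and let $\ch_z$ denote the character graded by $z^{L_0}$. The Weyl--Kac formula \cite[Chapter 10]{Kac}, at level $h^\vee$ and at level $0$, reads
\begin{align}
D(z)\ch_zV_\la&=\sum_\nu[\pi(\chi_\nu):V_\la]\,z^{\Delta_\nu}\chi_\nu,\label{eq:WK}\\
D(z)&=\sum_{\nu+\rho=w\rho,\ w\in\widehat W_{1/2}}\sgn(w)\,z^{2\Delta_\nu}\chi_\nu.\label{eq:den}
\end{align}
Here $\nu$ is dominant. If $\nu$ does not occur in \eqref{eq:den}, then $\nu+\rho$ lies on a wall of $\widehat W_{1/2}$.

\subsection{The category $\Ca_A$}\label{sub:CA}
The functor $F$ has a two-sided adjoint $\Res$. Every simple object is a summand of some $F(V)$, and $\Res(F(V)\otimes M)\cong V\otimes\Res M$. The local $A$-modules form the category $\Ca_A^0$ of $\mathfrak{so}(\g)$ at level $1$ \cite{KO,HKL}. Its simple objects are as follows \cite{KP}.
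\begin{itemize}
\item The objects $\one$ and $g$. They restrict to the even and odd parts of the fermionic Fock space $\Lambda(\g\otimes t^{-1/2}\C[t^{-1}])$. The self-braiding of $g$ is $-1$.
\item The spinors. If $\dim\g$ is odd there is one, with $gs\cong s$ and $ss^*\cong\one\oplus g$. If $\dim\g$ is even there are two, $s$ and $gs$, both invertible. In either case $\Res s\cong\Res(gs)$ is a nonzero multiple of $V_\rho$.
\end{itemize}
By \cite[Corollary 3.30]{DMNO} the centre of $\Ca_A$ is $\Ca\boxtimes(\Ca_A^0)^{\rm rev}$, with forgetful functor $V\boxtimes M\mapsto F(V)\otimes M$. So $F(V)$ and $g$ carry half-braidings $\sigma$, and they centralise each other.

The next lemma is standard in the theory of fermion condensation \cite{ALW}.

\begin{lem}\label{lem:fermion}
If $gX\cong X$ and $gY\cong Y$, then $X\otimes Y\cong W\oplus gW$ for some object $W$.
\end{lem}
\begin{proof}
Choose isomorphisms $a:gX\to X$ and $b:gY\to Y$. Define isomorphisms $gXY\to XY$ by $\alpha=a\otimes1$ and $\beta=(1\otimes b)(\sigma_{g,X}\otimes1)$. Naturality of $\sigma_{g,-}$ in $a$, together with $\sigma_{g,g}=-1$, gives $\beta(1_g\otimes\alpha)=-\alpha(1_g\otimes\beta)$. So the automorphism $e=\beta\alpha^{-1}$ satisfies $\alpha(1_g\otimes e)=-e\alpha$. Hence tensoring with $g$ exchanges the generalised eigenspaces of $e$ with eigenvalues $c$ and $-c$. Let $W$ consist of one from each such pair.
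\end{proof}

Let $K=K_0(\Ca_A)$. It is an algebra over $\Z[g]$, where $g^2=1$, and it has the $\Z[g]$-bilinear pairing
\[\langle X,Y\rangle=\dim\Hom(X,Y)+g\,\dim\Hom(gX,Y).\]
We have $\langle xy,w\rangle=\langle y,x^*w\rangle=\langle x,wy^*\rangle$. The coefficient of $1$ in $\langle x,x\rangle$ is positive for $x\ne0$. We use two quotient rings,
\[K^+=K/(1-g)K,\qquad K^-=K/\{x:gx=x\}.\]
Putting $g=\pm1$ in the pairing gives inner products $(\,,\,)_\pm$ on $K^\pm$.

For $X$ simple, put $\hat X=X/\sqrt2$ if $gX\cong X$, and $\hat X=X$ otherwise. The elements $\hat X$, one for each $g$-orbit, form an orthonormal basis of $K^+\otimes\mathbb R$. We denote their $\Z[\sqrt2]$-span by $\Gamma$. Choosing one simple object from each orbit of size two gives an orthonormal $\Z$-basis of $K^-$.

\subsection{Whittaker polynomials}\label{sub:P}
For $f\in R[z]$, let $\tau_z(f)$ be the coefficient of the trivial character in $fD(z)$. By \eqref{eq:den} it lies in $\Z[z]$. Let $P_\la=P_\la(z)$ be the Macdonald polynomial of the untwisted affine root system, with parameters $(z,0)$. It is also the graded character of a local Weyl module of $\g[t]$ \cite{CI}. For semisimple $\g$, both $P_\la$ and $\tau_z$ are products over the simple ideals.

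\begin{prop}\label{prop:P}
Let $\la=\sum_i\la_i\om_i$ be dominant.
\begin{enumerate}
\item[(a)] $P_\la\in\chi_\la+\sum_{\mu<\la}\Z[z]\chi_\mu$, and $\overline{P_\la}=P_{-w_0\la}$.
\item[(b)] $\tau_z(\overline{P_\la}P_\mu)=\delta_{\la\mu}\prod_{i\in I}(1-z)(1-z^2)\cdots(1-z^{\la_i})$.
\item[(c)] $P_\la(1)=\prod_iP_{\om_i}(1)^{\la_i}$.
\end{enumerate}
\end{prop}

Part (b) is the limit of Macdonald's norm formula \cite[\S5.8]{M1} as the second parameter tends to $0$; see also \cite[\S3]{CI}. The integrality in (a), and part (c), hold because $P_\la$ is the graded character of a tensor product of single-column Kirillov--Reshetikhin crystals \cite[\S7]{LNSSS}.

\subsection{The Clifford algebra}\label{sub:Cl}
The algebra $\Cl$ is a graded tensor product over the orbits $O$ of $i\mapsto i^*$, and $\ga_S=\pm\prod_O\ga_{S\cap O}$. If $O=\{i\}$ then $\ga_i^2=1$. If $O=\{i,j\}$ with $i<j$, then $\ga_O=\ga_i\ga_j-1$ and
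\[\ga_i^2=\ga_j^2=0,\quad \ga_i\ga_j=1+\ga_O,\quad\ga_j\ga_i=1-\ga_O,\quad \ga_O^2=1,\quad \ga_O\ga_i=\ga_i=-\ga_i\ga_O,\quad\ga_j\ga_O=\ga_j=-\ga_O\ga_j.\]
Two facts follow from this table.
\begin{enumerate}
\item[(C1)] The product $\ga_i\ga_T$ is the sum of $\pm\ga_{T\cup\{i\}}$, present if $i\notin T$, and $\pm\ga_{T\setminus\{i^*\}}$, present if $i^*\in T$.
\item[(C2)] Left multiplication by $\ga_S$ has exactly $2^r$ nonzero matrix entries in the basis $\{\ga_T\}$, all equal to $\pm1$.
\end{enumerate}

\section{The simple objects of $\Ca_A$}\label{sec:simples}

\subsection{The Hom pairing}

\begin{prop}\label{prop:pairing}
For $f,f'\in R[z]$ we have $\langle\phi(f),\phi(f')\rangle=\tau_z(\bar ff')|_{z=-g}$.
\end{prop}
\begin{proof}
It suffices to take $f=1$ and $f'=\chi_\nu$. By adjunction $\langle\one,\phi(\chi_\nu)\rangle=a_\nu+b_\nu g$, where
\[a_\nu=\sum_\la[\pi(\chi_\nu):V_\la][A:V_\la],\qquad b_\nu=\sum_\la[\pi(\chi_\nu):V_\la][\Res g:V_\la].\]
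The embedding is conformal, so the two operators $L_0$ on the Fock space agree. Therefore
\[\ch_{z^2}A-\ch_{z^2}\Res g=\prod_{n\ge1}\det\nolimits_\g(1-z^{2n-1}\mathrm{Ad})=D(z)/D(z^2).\]
Multiply by $D(z^2)$ and apply \eqref{eq:WK}. Since $D(z)$ is self-dual, we obtain
\begin{equation}\label{eq:tau}
\tau_z(\chi_\nu)=(a_\nu-b_\nu)z^{2\Delta_\nu}.
\end{equation}
If $[\pi(\chi_\nu):V_\la]\neq0$, then $\Delta_\nu-\Delta_\la\in\Z$. The conformal weights of $A$ lie in $\Z$, and those of $\Res g$ lie in $\frac12+\Z$. So $2\Delta_\nu$ is even if $a_\nu\ne0$, and odd if $b_\nu\ne0$. Setting $z=-g$ in \eqref{eq:tau} thus gives $a_\nu+b_\nu g$.
\end{proof}

Combine this with Proposition~\ref{prop:P}(b). The factor $1-z^2$ vanishes at $z=-g$, so by positivity $\phi(P_\la)=0$ whenever some $\la_i\ge2$. The remaining elements satisfy
\begin{equation}\label{eq:orth}
\langle\phi(P_{\om_S}),\phi(P_{\om_T})\rangle=\delta_{ST}(1+g)^{|S|}.
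\end{equation}
Hence the elements
\[u_S=2^{-|S|/2}\phi(P_{\om_S})\in K^+\otimes\mathbb R\]
are orthonormal, and their span contains the class of every free module. We write $u_i=u_{\{i\}}$, so that $u_i^*=u_{i^*}$.

\subsection{Integrality}
We next show that each $u_S$ lies in $\Gamma$.

\begin{lem}\label{lem:stable}
We have $u_i\Gamma\subseteq\Gamma$.
\end{lem}
\begin{proof}
By \eqref{eq:orth}, the element $\phi(P_{\om_i})$ has self-pairing $1+g$. So it equals $\pm X$ for a simple object $X$ with $gX\cong X$, and $u_i=\pm\hat X$. Let $Y$ be simple. If $gY\cong Y$, then $\hat X\hat Y=XY/2$ lies in $K^+\subseteq\Gamma$ by Lemma~\ref{lem:fermion}. Otherwise $\hat X\hat Y=XY/\sqrt2$. As $XY$ is $g$-invariant, it is a sum of simple objects $Z\cong gZ$ and of pairs $Z\oplus gZ$. These contribute $\hat Z$ and $\sqrt2\hat Z$ respectively.
\end{proof}

\begin{lem}\label{lem:pieri}
Write $u_iu_T=\sum_Uc_{iT}^Uu_U$. Then $c_{iT}^U=1$ if $U=T\sqcup\{i\}$ or $T=U\sqcup\{i^*\}$, and $c_{iT}^U\in\sqrt2\,\Z[\sqrt2]$ otherwise. Moreover $c_{iT}^U=0$ unless $\om_U\le\om_T+\om_i$.
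\end{lem}
\begin{proof}
We have $c_{iT}^U=2^{(|U|-|T|-1)/2}n_{\{i\}T}^U$, so the last claim follows from Proposition~\ref{prop:P}(a). Also
\[c_{iT}^U=(u_iu_T,u_U)_+=(u_T,u_{i^*}u_U)_+=c_{i^*U}^T,\]
so for the other claims we may assume $|U|\ge|T|$. If $U=T\sqcup\{i\}$, then $n_{\{i\}T}^U=1$ by triangularity. Otherwise, the coefficient of $P_{\om_U}$ in $P_{\om_i}P_{\om_T}$ is an integer polynomial vanishing at $z=1$, by Proposition~\ref{prop:P}(c). Its value $n_{\{i\}T}^U$ at $z=-1$ is therefore even, and $c_{iT}^U\in\sqrt2\,\Z[\sqrt2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simples}]
For $i\in S$, Lemma~\ref{lem:pieri} gives
\begin{equation}\label{eq:induct}
u_S\in u_i\,u_{S\setminus\{i\}}+\sum_{\om_U<\om_S}\Z[\sqrt2]\,u_U .
\end{equation}
By Lemma~\ref{lem:stable} and induction on the height of $\om_S$, every $u_S$ lies in $\Gamma$. Write $u_S=\sum(a_X+b_X\sqrt2)\hat X$ with $a_X,b_X\in\Z$. The rational part of $(u_S,u_S)_+=1$ is $\sum(a_X^2+2b_X^2)=1$. Hence $u_S=\pm\hat X_S$ for a simple object $X_S$.

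By triangularity $(F(V_{\om_S}),u_S)_+=2^{|S|/2}>0$, so the sign is $+$. Since $2^{|S|/2}u_S\in K^+$, we have $gX_S\cong X_S$ exactly when $S$ is odd. Orthogonality shows that different sets $S$ give different $g$-orbits. Every orbit occurs, because every simple object is a summand of a free module, whose class lies in the span of the $u_S$.

This proves \eqref{eq:main} in $K^+$. For $S\ne\emptyset$, equation \eqref{eq:orth} shows that $(1-g)\phi(P_{\om_S})$ has self-pairing zero, so it vanishes. Both sides of \eqref{eq:main} are then $g$-invariant, and the $g$-invariant elements of $K$ inject into $K^+$. Thus \eqref{eq:main} holds in $K$. Taking dimensions, with $\dim g=1$, gives the last claim.
\end{proof}

\begin{cor}\label{cor:mod2}
The lattice $\Gamma$ is a ring, and $\ga_S\mapsto u_S$ defines a ring isomorphism $\Cl/2\Cl\to\Gamma/\sqrt2\,\Gamma$.
\end{cor}
\begin{proof}
The $u_S$ form a basis of $\Gamma$, and by \eqref{eq:induct} each is a polynomial in the $u_i$ over $\Z[\sqrt2]$. So $\Gamma$ is a ring by Lemma~\ref{lem:stable}. By Lemma~\ref{lem:pieri} and (C1), the stated bijection intertwines left multiplication by the generators $\ga_i$ and $u_i$.
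\end{proof}

\section{Description of the fusion ring}\label{sec:fusion}

By Theorem~\ref{thm:simples}, the structure constants of $K^+$ in the basis $X_S$ are the $m_{ST}^U$. It remains to find those of $K^-$. For even $S$, let $e_S\in K^-$ be the class of $X_S$. These classes form an orthonormal basis, and $e_S^*=\pm e_{S^*}$. In Subsections~\ref{sub:abs} and~\ref{sub:signs} we assume that $\g$ has an ideal isomorphic to $\mathfrak{sl}_2$.

\subsection{The ring $K^-$ up to signs}\label{sub:abs}

\begin{lem}\label{lem:casimir}
In $K^-$ we have $\sum_{T\text{ even}}e_Te_T^*=2^{r-1}$.
\end{lem}
\begin{proof}
Induce $\one$ to the centre of $\Ca_A$ and apply the forgetful functor. By \cite[Proposition 9.2.2]{EGNO} the result is $\bigoplus_XX\otimes X^*$, summed over the simple objects. By adjunction, the induced object contains $V\boxtimes M^*$ with multiplicity $[\Res M:V]$. Thus
\[\sum_XXX^*=\sum_{M\text{ simple local}}F(\Res M)\,M^* .\]
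In $K^-$ the left side is $2\sum_Te_Te_T^*$. On the right, the spinors contribute a $g$-invariant element, which vanishes in $K^-$. Every free module is an integer multiple of $1$ in $K^-$, by \eqref{eq:main}. So $\sum_Te_Te_T^*$ is an integer. Pairing with $1$ shows that it is the number of even sets.
\end{proof}

\begin{prop}\label{prop:abs}
For even $S,T,U$ we have $(e_Se_T,e_U)_-=\pm\varepsilon_{ST}^U$.
\end{prop}
\begin{proof}
The integers $(e_Se_T,e_U)_-$ and $(u_Su_T,u_U)_+$ are the difference and the sum of the multiplicities of $X_U$ and $gX_U$ in $X_SX_T$. So by Corollary~\ref{cor:mod2},
\begin{equation}\label{eq:parity}
(e_Se_T,e_U)_-\equiv\varepsilon_{ST}^U\pmod2 .
\end{equation}
Fix $S$. By Lemma~\ref{lem:casimir},
\[\sum_{T,U}(e_Se_T,e_U)_-^2=\sum_T(e_S,e_Se_Te_T^*)_-=2^{r-1}.\]
On the other hand, exactly $2^{r-1}$ pairs of even sets $(T,U)$ have $\varepsilon_{ST}^U=\pm1$. This follows from (C2), because adding or removing the $\mathfrak{sl}_2$ node in both $T$ and $U$ matches the even pairs with the odd ones. By \eqref{eq:parity} each of these pairs contributes at least $1$ to the sum. So each contributes exactly $1$, and all other pairs contribute $0$.
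\end{proof}

\subsection{Commutators and squares}\label{sub:signs}

\begin{lem}\label{lem:commute}
If $S,T$ are even and $T\cap(S\cup S^*)=\emptyset$, then $e_Se_T=e_Te_S=\pm e_{S\cup T}$.
\end{lem}
\begin{proof}
Put $U=S\cup T$. Both products are $\pm e_U$ by Proposition~\ref{prop:abs}. For an object $Y$, let $Y^{\rm top}$ be the sum of its isotypic components of types $X_U$ and $gX_U$. It suffices to show that $(X_SX_T)^{\rm top}\cong(X_TX_S)^{\rm top}$.

Let $Y=F(V_{\om_S})$ and $Y'=F(V_{\om_T})$. By \eqref{eq:main} there are idempotents $p\in\End(Y)$ and $p'\in\End(Y')$ with images $X_S$ and $X_T$. Naturality of the half-braidings gives
\[\sigma_{Y,Y'}(1\otimes p')=(p'\otimes1)\sigma_{Y,Y'},\qquad\sigma_{Y',Y}^{-1}(p\otimes1)=(1\otimes p)\sigma_{Y',Y}^{-1}.\]
Every summand $V_\la$ of $V_{\om_S}\otimes V_{\om_T}$ has $\la\le\om_U$. By \eqref{eq:main} and triangularity, $F(V_\la)^{\rm top}=0$ for $\la<\om_U$. So $(YY')^{\rm top}$ lies in the image under $F$ of the $V_{\om_U}$-component, where the double braiding is a scalar. Hence $\sigma_{Y,Y'}$ and $\sigma_{Y',Y}^{-1}$ are proportional on $(YY')^{\rm top}$. There they intertwine $p\otimes p'$ with $p'\otimes p$, which gives the isomorphism.
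\end{proof}

The squares require an identity for the Adams operation.

\begin{lem}\label{lem:adams}
For $f\in R$ we have $\tau_{-1}(\psi f)=\tau_1(f)$.
\end{lem}
\begin{proof}
Weyl's character formula gives $\chi_\rho\,\psi(\chi_\nu)=\chi_{2\nu+\rho}$. Doubling takes the $\widehat W_{1/2}$-orbit of $\nu+\rho$ to the $\widehat W_1$-orbit of $(2\nu+\rho)+\rho$. So \eqref{eq:den} gives $\pi(\chi_{2\nu+\rho})=\tau_1(\chi_\nu)V_\rho$. Hence $y=\psi f-\tau_1(f)$ satisfies $\pi(y)V_\rho=0$.

Let $s$ be a spinor. For every $V\in\Ca$, adjunction gives
\[(F(V),\phi(y)s)_+=\dim\Hom\big(V,\pi(y)\Res(s\oplus gs)\big)=0.\]
The free modules span $K^+\otimes\mathbb R$, so $\phi(y)s=0$ in $K^+$. Since $ss^*$ equals $1$ or $2$ in $K^+$, we get $\phi(y)=0$ there. Thus $\tau_{-1}(y)=(\one,\phi(y))_+=0$.
\end{proof}

\begin{lem}\label{lem:square}
Let $\na$ be the node of an $\mathfrak{sl}_2$ ideal, and let $i\ne\na$ satisfy $i^*=i$. Then $e_{\{i,\na\}}^2=-1$.
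\end{lem}
\begin{proof}
Put $X=X_{\{i,\na\}}$. The square is $\pm1$ by Proposition~\ref{prop:abs}, so it suffices to show that $\Hom(g,X\otimes X)\ne0$.

For $Y\in\Ca_A$, let $\ind(Y)$ be the generalised Frobenius--Schur indicator $\nu^g_{2,1}(Y)$ of \cite{NS}. It is the trace of the operator on $\Hom(g,Y\otimes Y)$ which carries the first $Y$-strand around to the second position, crossing $g$ by the half-braiding of $g$. This operator is natural in $Y$ and exchanges the off-diagonal blocks of a direct sum, so $\ind$ is additive. Since $(gX)\otimes(gX)\cong X\otimes X$, it is enough to prove $\ind(X+gX)\ne0$.

\emph{Step 1: free modules.} Let $V=V_\la$ have twist $\theta$. As $F(V)$ centralises $g$, the moving $F(V)$-strand crosses $g$ by its own half-braiding, and so can be slid across any morphism $g\to F(V)\otimes F(V)$. The rotation is therefore composition with $\theta\sigma_{V,V}$, or with its inverse, depending on conventions. The choice only conjugates the trace. Thus $\ind(F(V))$ is the trace of $\theta\sigma_{V,V}$ on $\Hom_\Ca(\Res g,V\otimes V)$.

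For a generic quantum parameter, the trace of $\theta\sigma_{V,V}$ on the multiplicity space of highest weight $\nu$ is $[\psi\chi_\la:\chi_\nu]$ times the square root of the twist of $\nu$ \cite{RJ}. It follows that in $K_0(\Ca)\otimes\C$
\[\sum_\mu\operatorname{Tr}\big(\theta\sigma_{V,V}\mid\Hom(V_\mu,V\otimes V)\big)V_\mu=\sum_\nu[\psi\chi_\la:\chi_\nu]\,e^{\pi\ii\Delta_\nu}\pi(\chi_\nu).\]
Indeed, each character of $K_0(\Ca)$ sends the left side to the normalised invariant of the closed $2$-braid encircled by a coloured loop. This invariant is a specialisation of the generic one, and the characters separate points. Pairing with $\Res g$ and using \eqref{eq:tau}, with its parity statement, we obtain
\begin{equation}\label{eq:ind}
\ind(F(V_\la))=\sum_\nu[\psi\chi_\la:\chi_\nu]\,e^{\pi\ii\Delta_\nu}b_\nu=\ii\operatorname{Im}\tau_{-\ii}(\psi\chi_\la).
\end{equation}

\emph{Step 2: a congruence.} Extend $\psi$ to $R[z]$ by $\psi(z)=z^2$, and put $p(z)=\tau_z(\psi P_{\om_i})$. Since $\psi P_{\om_i}\equiv P_{\om_i}^2\pmod2$ and $i^*=i$, Proposition~\ref{prop:P}(b) gives $p(z)\equiv1+z\pmod2$. Lemma~\ref{lem:adams} and Proposition~\ref{prop:P}(b) give $p(-1)=\tau_1(P_{\om_i}(1))=0$. Hence $p(z)=(1+z)(1+2k(z))$ with $k\in\Z[z]$. For the $\mathfrak{sl}_2$ node, $\tau_z(\psi\chi_{\om_\na})=\tau_z(\chi_{2\om_\na}-1)=-(1+z)$.

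\emph{Step 3.} Let $f=P_{\om_i}(-1)\chi_{\om_\na}\in R$. As $g$ fixes $\phi(\chi_{\om_\na})=X_{\{\na\}}$, we have $\phi(f)=\phi(P_{\om_i+\om_\na})=X+gX$. The element $f$ is a combination of $\chi_\la$ with $\la\le\om_i+\om_\na$, so \eqref{eq:ind} applies to it. By Step 2,
\[\tau_{-\ii}(\psi f)=-(1-\ii)^2\big(1+2k(-\ii)\big)=2\ii\big(1+2k(-\ii)\big).\]
The imaginary part is twice an odd integer, so $\ind(X+gX)\neq0$.
\end{proof}

\subsection{The fusion rules}

\begin{proof}[Proof of Theorem~\ref{thm:fusion}]
Let $\g$ be arbitrary. Put $\g'=\g\oplus\mathfrak{sl}_2^{\oplus3}$, with extra nodes $\na,\nb,\nc$. We first work in the ring $K'^-$ of $\g'$, writing $e_{xy}=e_{\{x,y\}}$ and using Proposition~\ref{prop:abs} freely. We claim that, after suitable changes of sign, the elements $\eta_i=e_{i\na}$ for $i\in I$ satisfy
\begin{equation}\label{eq:eta}
\eta_i\eta_j+\eta_j\eta_i=-2\delta_{i^*j}.
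\end{equation}

By Lemma~\ref{lem:square}, the elements $e_{\na\nb}$, $e_{\na\nc}$ and $e_{\na\nb}e_{\na\nc}=\pm e_{\nb\nc}$ all square to $-1$. So $e_{\na\nb}$ and $e_{\na\nc}$ anticommute. Now $\eta_i=\pm e_{i\nc}e_{\na\nc}$, and $e_{i\nc}$ commutes with $e_{\na\nb}$ by Lemma~\ref{lem:commute}. Hence $\eta_i$ anticommutes with $e_{\na\nb}$.

If $j\notin\{i,i^*\}$, then $\eta_j=\pm e_{j\nb}e_{\na\nb}$, and $\eta_i$ commutes with $e_{j\nb}$. So $\eta_i$ and $\eta_j$ anticommute. If $i=i^*$, then $\eta_i^2=-1$ by Lemma~\ref{lem:square}.

Finally let $i\ne i^*$. Then $\eta_i^2=0$, and we choose the sign of $\eta_{i^*}$ so that $\eta_{i^*}=-\eta_i^*$. Both $\eta_i\eta_i^*$ and $\eta_i^*\eta_i$ have the form $1\pm e_{ii^*}$, and their product is zero. They cannot be equal, since a nonzero self-adjoint element $x$ has $(x^2,1)_-=(x,x)_->0$. So their sum is $2$, and \eqref{eq:eta} is proved.

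Thus $\ga_i\mapsto\ii\eta_i$ defines a homomorphism $\Cl\to K'^-\otimes\C$. It sends $\ga_{\{i,i^*\}}$ to $\pm e_{ii^*}$ when $i\ne i^*$, and $\ga_i\ga_j$ to $\pm e_{ij}$ when $j\notin\{i,i^*\}$. By Lemma~\ref{lem:commute} it sends $\ga_S$ to $\pm e_S$ for every even $S\subseteq I$.

We now return to $\g$. Its Fock space is a subalgebra of that of $\g'$. Induction along $A\boxtimes\one\subset A'$ gives a tensor functor $\iota:\Ca_A\to\Ca'_{A'}$, with $\iota F(V)\cong F'(V\boxtimes\one)$. The object $\iota(g)$ is invertible and maps nontrivially to $g'$, so $\iota(g)\cong g'$. Hence $\iota\circ\phi=\phi'$ on $R[z]$. By \eqref{eq:main}, for even $S$ the object $\iota(X_S)$ is $X'_S$ or $g'X'_S$. So $\iota$ identifies $K^-$ with the span of the $e_S$, $S\subseteq I$, in $K'^-$, preserving the basis up to sign.

Replacing some $X_S$ by $gX_S$, we conclude that $\ga_S\mapsto e_S$ is an isomorphism from the even part of $\Cl$ onto $K^-$. For odd $U$, the multiplicity of $X_U$ in $X_SX_T$ is computed in $K^+$ and equals $m_{ST}^U$. For even $U$, the multiplicities of $X_U$ and $gX_U$ have sum $m_{ST}^U$, computed in $K^+$, and difference $\varepsilon_{ST}^U$, computed in $K^-$. Lastly, $K^+$ is commutative, and the even part of $\Cl$ is commutative exactly when $r\le2$.
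\end{proof}

\subsection{Minuscule weights and type $A$}
If $\om_i$ is minuscule, Macdonald's Pieri formula \cite[\S5.3]{M1} specialises to
\[P_{\om_i}P_\la=\sum_{\mu\in W\om_i}\Big(\prod_{j:\,\mu_j=-1}(1-z^{\la_j})\Big)P_{\la+\mu}.\]
So $n_{\{i\}T}^U=2^{|T\setminus U|}$ if $\om_U-\om_T\in W\om_i$, and $n_{\{i\}T}^U=0$ otherwise. For $\mathfrak{sl}_N$, identify a subset of $\{1,\dots,N-1\}$ with the strict partition having those parts. The case $i=1$ is then the fusion rule of \cite[Theorem 1.2]{EMW}. The other rules are as follows.

\begin{cor}\label{cor:LG}
Let $\g=\mathfrak{sl}_N$, and let $\la,\mu,\nu$ be strict partitions with parts less than $N$. Then $n_{\la\mu}^\nu=0$ unless $|\la|+|\mu|-|\nu|=dN$ for an integer $d\ge0$. In that case $n_{\la\mu}^\nu$ is $2^d$ times the degree $d$ coefficient of the Schubert class $\nu$ in the quantum product of the classes $\la$ and $\mu$ on $LG(N-1,2N-2)$.
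\end{cor}
\begin{proof}
Let $\kappa$ be a partition with parts less than $N$. By the duality with Hall--Littlewood functions \cite[III.2 and VI.5]{M2}, the polynomial $P_{\om_{\kappa_1}+\om_{\kappa_2}+\cdots}$ is obtained by applying the raising operator $\prod_{a<b}(1-R_{ab})/(1-zR_{ab})$ to the product $e_{\kappa_1}e_{\kappa_2}\cdots$ of elementary symmetric functions in $N$ variables, with $e_N=1$. At $z=-1$ this is the Pragacz--Ratajski polynomial $\widetilde Q_\kappa$. By \cite[Theorem 1]{KT}, the quantum cohomology ring is generated by $e_1,\dots,e_{N-1}$ and $2e_N$, modulo the $\widetilde Q_{i,i}$ with $i<N$. The Schubert classes are the $\widetilde Q_\la$, and the quantum parameter is $2e_N$. Since $\widetilde Q_{i,i}=P_{2\om_i}(-1)$ vanishes in $K^+$, we get a homomorphism to $K^+$. It sends the quantum parameter to $2$, and the Schubert classes to the linearly independent elements $\phi(P_{\om_S})$.
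\end{proof}

\section{Semisimplicity of the category $\E_q$}\label{sec:Eq}

The objects of the pivotal category $\E_q$ are words in $+$ and $-$. We use the following results.
\begin{enumerate}
\item[(E1)] The Hom spaces are specialisations of free modules of finite rank over $\C[q^{\pm1},(q-q^{-1})^{-1}]$. They vanish between words with different sums. Crossings are invertible, and $\End(+^n)$ is the even Hecke--Clifford algebra $G_n[0]$ \cite{EMS}.
\item[(E2)] For all but countably many $q$, which we call generic, the Cauchy completion is semisimple. The simple summands of a given word have labels in a finite set independent of $q$. The dimension attached to a label is a rational function $d(q)$, which is a nonzero constant times a product of factors
\[\frac{q^{j-1}+q^{1-j}}{q^j-q^{-j}},\qquad\frac{q^{a-b}-q^{b-a}}{q^{a+b}-q^{-a-b}}\quad(a\ne b),\qquad\frac{q^{a+b}+q^{-a-b}}{q^{a-b}+q^{b-a}},\]
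with $j,a,b$ positive integers \cite[Theorem 1.3 and \S4.4]{EMW}.
\item[(E3)] If $q$ is not a root of unity, then $G_n[0]$ is semisimple \cite[\S3]{EMW}.
\end{enumerate}
Deducing semisimplicity from the weights of a trace is Wenzl's method; see \cite{GW}. In place of the basic construction we use the observation of \cite{AK} that the radical is negligible if nilpotent endomorphisms have trace zero. The failure of semisimplicity at roots of unity can also be seen from the Hecke--Clifford algebras themselves \cite{CW}.

\begin{lem}\label{lem:good}
Suppose that $q_0$ is not a root of unity, or that $q_0=\pm\ii$. Then every function $d(q)$ in {\rm(E2)} is finite and nonzero at $q_0$, and $G_n[0]$ is semisimple at $q_0$.
\end{lem}
\begin{proof}
Only $q_0=\pm\ii$ needs an argument. There, for $k\ne0$, the function $q^k-q^{-k}$ vanishes exactly when $k$ is even, and $q^k+q^{-k}$ vanishes exactly when $k$ is odd. These zeros are simple. So in each factor in (E2) the numerator and denominator vanish to the same order.

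The proof of (E3) decomposes the seminormal modules of \cite{JN} and counts dimensions; see \cite[\S2.9, \S2.10 and \S3]{EMW}. It uses the hypothesis on $q$ only through two facts about the functions
\[\{m\}=\frac{q^{2m+1}+q^{-2m-1}}{q+q^{-1}},\qquad\beta_{a,b}=\frac{[a+b+2][a+b][a-b+1][a-b-1]}{[a+b+1]^2[a-b]^2},\]
where $[k]$ is the quantum integer.

The first fact is that the values $\{m\}$, $m\ge0$, are distinct and different from $-1$. This makes the matrix entries finite, so that the defining relations hold by continuity. It also ensures that the Jucys--Murphy eigenvalues, which are the roots of $x+x^{-1}=2\{m\}$, determine the shifted tableau and square to $1$ only for $m=0$. The second fact is that $\beta_{a,b}$ is finite and nonzero for $a,b\ge0$ with $|a-b|\ge2$. This connects all tableaux of one shape.

Both facts hold at $\pm\ii$. The Laurent polynomial $\{m\}$ takes the value $(-1)^m(2m+1)$ there. The numerator and denominator of $\beta_{a,b}$ each vanish to order exactly two, whatever the parity of $a+b$.
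\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Eq}]
Let $q_0$ be as in Lemma~\ref{lem:good}, and let $W$ be a finite direct sum of words. By (E1) we regard the algebras $\End(W)$, for $q$ near $q_0$, as a holomorphic family of products on one vector space.

\emph{Nilpotents have trace zero.} Let $f\in\End(W)$ be nilpotent at $q_0$. For generic $q$, its categorical trace is a sum of at most $\dim\End(W)$ terms. Each term is a value $d(q)$ times an eigenvalue of left multiplication by $f$. As $q\to q_0$ the eigenvalues tend to $0$, while the finitely many functions $d(q)$ stay bounded. So $\tr(f)=0$ at $q_0$.

\emph{The trace form is nondegenerate.} A primitive idempotent $e$ of the semisimple algebra $\End(+^n)$ at $q_0$ extends to a holomorphic family of idempotents $e(q)$. The dimension of $e(q)\End(+^n)e(q)$ is locally constant, hence equal to $1$. So for generic $q$ near $q_0$, the trace of $e(q)$ is one of finitely many values $d(q)$. Passing to the limit gives $\tr(e)\ne0$, by Lemma~\ref{lem:good}. Thus the trace form on $\End(+^n)$ is nondegenerate.

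For words $w$ and $w'$, duality identifies the trace pairing of $\Hom(w,w')$ and $\Hom(w',w)$ with the composition pairing of $\Hom(\one,w'w^*)$ and $\Hom(w'w^*,\one)$. Crossings give $w'w^*\cong+^n-^m$ for some $n,m$. If $n\ne m$ both spaces vanish. If $n=m$ we recover the trace form on $\End(+^n)$. So the trace form on $\End(W)$ is nondegenerate.

\emph{Semisimplicity.} If $f$ lies in the radical of $\End(W)$, then $ff'$ is nilpotent for all $f'$. So $\tr(ff')=0$ for all $f'$, and $f=0$. Hence the Cauchy completion is semisimple at $q_0$.

Now take $W$ to be the sum of all words of length at most $n$. Matrix units of $\End(W)$ extend holomorphically to a neighbourhood of $q_0$. This matches the simple summands of $W$, their branching rules and their dimension functions with those at nearby generic $q$. For each $n$ there are finitely many such labellings, so by K\"onig's lemma they can be chosen compatibly for all $n$.

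\emph{The remaining values.} Let $q^2$ have finite order $\ell\ge3$. In a semisimple pivotal category, nilpotents have trace zero and simple objects have nonzero dimension. We show that one of these properties fails. By \cite[\S2.4]{EMW}, the Hecke symmetriser $p_{(m)}$ for $m<\ell$ satisfies $p_{(m)}G_m[0]p_{(m)}=\C p_{(m)}$. Moreover, as rational functions for every $m$,
\[\tr(p_{(m)})=\prod_{j=1}^m\ii\,\frac{q^{j-1}+q^{1-j}}{q^j-q^{-j}}.\]
If $\ell=2N$, then $N+1<\ell$, and $p_{(N+1)}$ is a primitive idempotent of trace zero. If $\ell$ is odd, consider $x=[\ell]!\,p_{(\ell)}$, which has Laurent polynomial coefficients. At our value of $q$ it satisfies $x^2=[\ell]!\,x=0$, while
\[\tr(x)=\prod_{j=1}^\ell\ii\,\frac{q^{j-1}+q^{1-j}}{q-q^{-1}}\ne0 .\qedhere\]
\end{proof}

\end{document}
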